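\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\half}{\tfrac12}
\newcommand{\p}{\partial}
\newcommand{\hQ}{\hat Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vt}{(v\cdot\theta)}
\newcommand{\tp}{(\theta\cdot p)}

\begin{document}

\begin{center}
{\large\bf Quantum Equivalence of the Pure Spinor and Green--Schwarz\\
BRST Charges at All Mass Levels}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The superembedding approach relates the pure spinor and the Green--Schwarz
superstring at the level of their actions. We prove that the corresponding
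quantum BRST charges have the same cohomology at every mass level, every ghost
number and every nonzero momentum in flat space. The pure spinor states are
defined globally, as \v Cech cochains of degree at most three. The proof rests
on a vanishing theorem, which we also establish: the \v Cech cohomology of the
pure spinor $\beta\gamma$ system occurs only in degrees $0,3,7$ and $10$. As a
consequence, the reparametrization ghosts are recovered from the pure spinor
variables, and the two charges are conjugate up to a topological sector. The
result applies to open, heterotic and type II strings.
\end{abstract}

\section{Introduction}

The pure spinor formalism \cite{B00} describes the superstring in a manifestly
super--Poincar\'e covariant way, by means of a constrained ghost
$\lambda^\alpha$ and the BRST charge $Q=\oint\lambda^\alpha d_\alpha$. Matone,
Mazzucato, Oda, Sorokin and Tonin \cite{MMOST} derived it from the $n=2$
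superembedding formulation (reviewed in \cite{Sorokin}) by complexification,
gauge fixing and twisting. The superembedding action reduces to the
Green--Schwarz action when its auxiliary fields are eliminated, so their
derivation also connects the pure spinor and Green--Schwarz strings. It is
carried out for the heterotic action, in the region where one component of
$\lambda$ is nonzero, and the superdiffeomorphism ghosts are discarded after the
twist. The relation of $Q$ to a conventional BRST charge was left open in
\cite{MMOST}, where it was asked whether the two are similar up to a topological
sector.

Several arguments for the equivalence are known. Berkovits \cite{Bcoh} obtained
the light--cone spectrum at ghost number one from an $SO(8)$ solution of the
constraint with an infinite tower of ghosts--for--ghosts. Berkovits and
Marchioro \cite{BM} related $Q$ to the Green--Schwarz BRST charge in the
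semi--light--cone gauge. Related transformations and other gauge origins of the
formalism are given in \cite{AK,origin,B21}. Light--cone states have been mapped
to pure spinor vertex operators in \cite{DDF,BJ}, and the physical spectrum is
used as an input in the recent construction of the second massive vertex
\cite{HM}.

The remaining difficulty concerns the space on which $Q$ acts. The
transformations of \cite{MMOST,BM} divide by a component of the ghost, but $Q$
has no cohomology on any space on which such a division is allowed. Polynomials
in the gauge invariant operators, on the other hand, are too few. Aisaka,
Arroyo, Berkovits and Nekrasov \cite{AABN} argued that one must add the third
\v Cech cohomology of the $\beta\gamma$ system on pure spinor space, and that
the other degrees do not contribute. They matched the resulting partition
function with the light--cone one through the fifth mass level. Eager, Lockhart
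and Sharpe \cite{ELS} expressed the ghost partition function through characters
of affine $e_6$, and Movshev \cite{Movshev} studied a definition of the ghost
states by local cohomology. A partition function, however, does not detect
states that cancel in pairs. To our knowledge, neither the vanishing of the
intermediate \v Cech groups nor the absence of unphysical BRST classes on this
space has been proved.

In this paper we prove both statements, at all levels. For $k\neq0$ the pure
spinor cohomology consists of one copy of the light--cone Green--Schwarz
spectrum at ghost number one, one copy at ghost number two, and nothing else.
This turns the correspondence of \cite{MMOST} into an equivalence of quantum
BRST complexes, with the superembedding string taken in the semi--light--cone
gauge.

There are two main steps. First, we construct the affine $e_6$ currents and use
them to show that the \v Cech cohomology vanishes in degrees $4$, $5$ and $6$.
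This gap is just wide enough for the composite antighost to act as a homotopy
without trivializing the theory. Second, we write the stress tensor of the
longitudinal modes as a bilinear in currents, up to a BRST exact term. The
antighost makes one of these currents trivial, and the current algebra then
makes the whole stress tensor trivial.

Section~2 defines the complex and states the result. Section~3 contains the
vanishing theorem. In Sections~4 and~5 we isolate the longitudinal sector and
compute its cohomology. In Section~6 we obtain the spectrum and compare the two
BRST charges, and Section~7 lists some open problems.

\section{The pure spinor BRST complex}

Let us consider one chiral sector in flat space, with
\begin{gather}
\p x^m(z)\p x^n(0)\sim-\frac{\eta^{mn}}{z^2},\qquad
p_\alpha(z)\theta^\beta(0)\sim\frac{\delta_\alpha^\beta}{z},\nonumber\\
Q=\oint\lambda^\alpha d_\alpha,\qquad
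d_\alpha=p_\alpha-\half(\gamma_m\theta)_\alpha
\left(\p x^m+\tfrac14\theta\gamma^m\p\theta\right).
\end{gather}
The Fock space of $x,\theta,p$ with momentum $k$ is $F_k$, and $\alpha^m_n$ are
the modes of $i\p x^m$. The total level is $\ell$, so that $L_0=\half k^2+\ell$.
We write $A_{(n)}B$ for the coefficient of $z^{-n-1}$ in $A(z)B(0)$, and
$\equiv$ for equality up to a total derivative. For $so(n)$ currents we put
$\langle M,M'\rangle=\half M_{AB}M'_{BA}$, normalized so that the fermion
bilinears $\psi_A\psi_B$ have level one.

We shall use the following three published results.

\medskip\noindent
i) {\it The ghost system} \cite{Nekrasov,Bloop}. The space
$X=\{\lambda\gamma^m\lambda=0,\ \lambda\neq0\}$ is covered by the sixteen affine
patches $U_\alpha=\{\lambda^\alpha\neq0\}$, where $\alpha$ labels a weight
basis. The eleven free $\beta\gamma$ pairs on the patches glue into a sheaf
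$\cD$ of operator algebras, whose coefficient functions we take to be algebraic.
Its part of level $h$ has a finite filtration, by the numbers of momenta and
derivatives, with quotients
\begin{equation}\label{gr}
\bigotimes_{m\geq1}\Sym^{a_m}T_X\otimes\Sym^{b_m}\Omega_X,\qquad
\sum_m m(a_m+b_m)=h .
\end{equation}
The fields $\lambda^\alpha$, the $so(10)$ currents $N$ of level $-3$, the ghost
current $J$ of level $-4$ and the stress tensor $T_\lambda$ are globally
defined. The last one differs by a multiple of $\p J$ from the Sugawara tensor
\begin{equation}\label{sug}
\tilde T=\tfrac1{10}\langle N,N\rangle_{so(10)}-\tfrac18J^2 .
\end{equation}

We denote by $g$ the eigenvalue of $J_0$, with $g=1$ for $\lambda$, and by
$\cC^n$ the \v Cech $n$--cochains of $\cD$, with differential $\delta$. The
total BRST charge is $\hQ=\delta+Q$, and the ghost number is $G=g+n$.

\medskip\noindent
ii) {\it The antighost} \cite{Bloop,OT,BN,AABN}. There are globally defined,
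Lorentz covariant, antisymmetric operators of the schematic form
\begin{gather}
G^\alpha\sim\Pi d+N\p\theta+J\p\theta+\p^2\theta,\qquad
G^{\alpha_0\alpha_1}\sim dd+N\Pi,\nonumber\\
G^{\alpha_0\alpha_1\alpha_2}\sim Nd,\qquad
G^{\alpha_0\alpha_1\alpha_2\alpha_3}\sim NN,\label{chain}
\end{gather}
with $\Pi^m=\p x^m+\half\theta\gamma^m\p\theta$, such that the cochain
\begin{equation}\label{B}
\cB=\sum_{n=0}^3\cB^{(n)},\qquad
\cB^{(n)}_{\alpha_0\dots\alpha_n}\propto
\frac{G^{\alpha_0\dots\alpha_n}}{\lambda^{\alpha_0}\cdots\lambda^{\alpha_n}},
\qquad\text{satisfies}\qquad \hQ\cB=T .
\end{equation}
Here $T$ is the total stress tensor. The term $\cB^{(0)}$ is the quantum version
of the antighost which \cite{MMOST} identified with a twisted worldsheet
supercurrent.

\medskip\noindent
iii) {\it The massless level} \cite{Bparticle}. On polynomials in the zero modes
of $\lambda$ and $\theta$, and for a nonzero null momentum, the cohomology of
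$Q$ is the super--Maxwell multiplet at ghost number one and its antifields at
ghost number two. Each has dimension $16$, and there is no other cohomology.

\medskip
On $U_\alpha$ one has $Q(\theta^\alpha/\lambda^\alpha)=1$. Hence the cohomology
vanishes on each patch, and also on the full \v Cech complex. In particular, no
similarity transformation can relate $Q$ on a single patch to a charge that has
physical states. We therefore bound the \v Cech degree. Let
\begin{equation}
\cW_m=\cC^0\oplus\dots\oplus\cC^{m-1}\oplus\ker\delta|_{\cC^m},
\qquad \cH_k=\cW_3\otimes F_k .
\end{equation}
Globally defined operators preserve $\cW_m$, so $\hQ$ acts on $\cH_k$. This is a
precise form of the state space proposed in \cite{AABN}.

Let $F^\perp$ be the light--cone Green--Schwarz Fock space of eight bosons and
eight periodic fermions, which has $16$ ground states. Our main result is that,
for $k\neq0$ and every level $\ell$,
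\begin{equation}\label{main}
H^G(\cH_k,\hQ)_\ell\cong
\begin{cases}
F^\perp_\ell & \text{if } G=1,2 \text{ and } \half k^2+\ell=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{The $e_6$ currents and the \v Cech cohomology}

Let us begin with the lowest levels of the ghost system. The space $X$ is a
$\mathbb C^*$ bundle over the space $Y$ of projective pure spinors. The part
$\cD_{h,g}$ of level $h$ and charge $g$ is a sheaf on $Y$. We write
$V=H^0(X,\cD)$ for the algebra of global operators and $V_{h,g}=H^0(\cD_{h,g})$.

The bundle $T_X$ is an extension of $T_Y$ by $\cO$. By (\ref{gr}), $\cD_{h,g}$
is thus built from irreducible homogeneous bundles $E_\mu\otimes\cO(g)$,
labelled by $gl(5)$ weights $\mu_1\geq\dots\geq\mu_5$. Let $\rho=(4,3,2,1,0)$.
According to Bott's theorem \cite{Bott}, such a bundle has no cohomology if two
entries of $\mu+\rho$ add up to $-g$. Otherwise it has cohomology in a single
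degree, equal to the number of pairs of entries whose sum is less than $-g$.
This cohomology is the irreducible representation whose highest weight plus
$\rho$ is Weyl conjugate to $\mu+\rho+\frac g2(1,1,1,1,1)$. It follows that
every $H^n(\cD_{h,g})$ is finite dimensional. For $0<n<10$ and fixed $h$, it is
nonzero for only finitely many $g$.

For $h\leq2$ the values of $\mu+\rho$ are
\begin{equation}
\begin{array}{ll}
\cO,\ T_Y,\ \Omega_Y: & (4,3,2,1,0),\ (5,4,2,1,0),\ (4,3,2,0,-1),\\
\Sym^2T_Y: & (6,5,2,1,0),\ (5,4,3,2,0),\\
T_Y\otimes\Omega_Y: & (5,4,2,0,-1),\ (5,3,2,1,-1),\ (4,3,2,1,0),\\
\Sym^2\Omega_Y: & (4,3,2,-1,-2),\ (4,2,1,0,-1).
\end{array}
\end{equation}
Each of the last three lines occurs exactly once, at $h=2$. For $g=-1$ only
$(5,4,3,2,0)$ has cohomology, namely a $\overline{\bf16}$ in degree zero. For
$g=-4$ only $(6,5,2,1,0)$ and $(4,3,2,-1,-2)$ have cohomology, namely singlets
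in degrees three and seven. Hence
\begin{equation}\label{low}
V_{0,-1}=V_{1,-1}=0,\qquad V_{2,-1}=\overline{\bf16},\qquad
H^n(\cD_{2,-4})=\begin{cases}\mathbb C&n=3,7,\\0&\text{otherwise.}\end{cases}
\end{equation}

We need two more facts. First, $V_{1,0}$ is spanned by $N$ and $J$. These
account for all sections of $T_X$ of charge zero, while such a section of
$\Omega_X$ would define a holomorphic connection on $\cO(1)$, which does not
exist. Second, $V_{h,-2}=0$ for $h\leq3$. Indeed, a section requires
$\mu_4+\mu_5\geq2$, hence $\sum_s\mu_s\geq5$, and hence at least three factors
of $T_Y$. This leaves only $\Sym^3T_Y$, whose weights $(3,3,0,0,0)$ and
$(2,2,1,1,0)$ both violate the first inequality.

Let $\zeta_\alpha$ span $V_{2,-1}$, and let $\mathfrak g$ be the span of
$\lambda,N,J,\zeta$. All these fields have $h+g=1$. If $A,B\in\mathfrak g$ have
total charge $g$, then $A_{(n)}B$ lies in $V_{1-n-g,g}$. By the above results
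the fields of $\mathfrak g$ therefore close into a current algebra, in which
$[\lambda,\lambda]=[\zeta,\zeta]=0$.

The bracket $[\lambda,\zeta]$ is nonzero, because $\zeta$ has a nonzero symbol
in $\Sym^2T_X$ and $\lambda_{(0)}$ contracts this symbol with $d\lambda$. By
covariance the bracket is a combination of $N$ and $J$ with two coefficients.
The Jacobi identity requires $[[\lambda^\alpha,\zeta_\beta],\lambda^\gamma]$ to
be symmetric in $\alpha,\gamma$. The $J$ term alone is not symmetric, so there
is at most one solution up to scale. The algebra
$e_6=\overline{\bf16}\oplus so(10)\oplus u(1)\oplus{\bf16}$ provides one. Thus
$\mathfrak g=e_6$, and its level is that of $N$, namely $-3$. This is the
symmetry found in the partition function in \cite{ELS}, where unpublished work
of Movshev on it is also mentioned.

Let us now choose two null directions $x^\pm$ from the weight basis and split
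$\lambda=(u_a,v_i)$ into its two $so(8)$ spinors, $a,i=1,\dots,8$. The pure
spinor condition includes
\begin{equation}
u\cdot u=0,\qquad v\cdot v=0 .
\end{equation}
Let $J_v$ be the combination of $J$ and the boost current under which $v$ has
charge one and $u$ is neutral. Like $J$, it grades $e_6$ into three pieces of
dimensions $16$, $46$, $16$, so it is conjugate to $\pm J$. Its centralizer
therefore contains a second algebra $so(10)'$ of level $-3$. The currents
$N'_{AB}$ of $so(10)'$ are $u_a=N'_{+a}$, eight components $\bar u_a=N'_{a-}$ of
$\zeta$, a Cartan current $H=N'_{+-}$, and the $so(8)$ currents $N_{ab}$. For
the latter we use the triality frame in which $u$ is a vector. Then
\begin{equation}\label{uu}
u_a(z)\bar u_b(0)\sim-\frac{3\delta_{ab}}{z^2}+\frac{\delta_{ab}H+N_{ab}}{z}.
\end{equation}
From now on $\langle N,N\rangle$ refers to $so(8)$.

The product $u\cdot u$ is a component of the symmetric traceless part of
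$N'_{AC}N'^C{}_B$, so this whole tensor vanishes. Its $(+-)$ component gives
\begin{equation}\label{54}
u\cdot\bar u+H^2\equiv\tfrac15\langle N',N'\rangle,\qquad
\langle N',N'\rangle\equiv\langle N,N\rangle+H^2+2u\cdot\bar u .
\end{equation}
Under $\tilde T$ the field $\lambda$ has weight $\frac98-\frac18=1$, so
$\tilde T_{(1)}=h+g$. Every $A\in\mathfrak g$ therefore has weight one, and
$A_{(0)}\tilde T=-\p A+\p A=0$. Thus $\tilde T$ is $E_6$ invariant, and
conjugating (\ref{sug}) gives
$\tilde T=\frac1{10}\langle N',N'\rangle-\frac18J_v^2$. Eliminating $H^2$ by
(\ref{54}) we obtain
\begin{equation}\label{Tl}
8T_\lambda\equiv\langle N,N\rangle+u\cdot\bar u-J_v^2 .
\end{equation}

We can now treat all levels, by the familiar method of restricting a module to
its lowest weight space (for $e_6$ at level $-3$ see \cite{AM}). Suppose that
$H^n(X,\cD)\neq0$ with $0<n<10$. This space is a module of $V$, and its lowest
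level $E$ is finite dimensional.

The level preserving modes $\lambda_0=\lambda_{(-1)}$, $\zeta_0=\zeta_{(1)}$,
$N_0$ and $J_0$ act on $E$. Let $\kappa$ be the invariant form given by the
double poles, and let $A=[\lambda,\zeta]$. Then
\begin{equation}
[\lambda_0,\zeta_0]=A_0-\kappa(\lambda,\zeta)=A_0-\kappa(J,A),
\qquad\kappa(J,J)=-4 .
\end{equation}
Hence $\lambda_0$, $\zeta_0$, $N_0$ and $J_0+4$ represent $e_6$ on $E$. Since
$u_m$ annihilates $E$ for $m>0$, the relation $u\cdot u=0$ gives
$u_0\cdot u_0=0$ on $E$. So the symmetric traceless square of the $so(10)'$
generators vanishes in this representation.

Take an extremal weight $\nu$ of an irreducible constituent of $E$, with
$so(10)'$ components $\nu_1,\dots,\nu_5$. On its weight vector
$\half\{E_\alpha,E_{-\alpha}\}=\half|(\nu,\alpha)|$ for every root $\alpha$. The
five weight zero components of the symmetric square then take the values
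\begin{equation}
\nu_s^2+\sum_{t\neq s}\max(|\nu_s|,|\nu_t|),\qquad s=1,\dots,5 .
\end{equation}
These must coincide, which forces $|\nu_1|=\dots=|\nu_5|$. In particular
$(\nu,\alpha)(\nu,\alpha')=0$ for the orthogonal roots
$\alpha,\alpha'=\epsilon_1\pm\epsilon_2$. The Weyl group of $E_6$ is transitive
on orthogonal pairs of roots, so the same holds for every such pair. A nonzero
highest weight is not orthogonal to the highest root. It would thus be
orthogonal to the $A_5$ root system perpendicular to that root, and so be a
multiple of the root itself. But then $(t,t,0,0,0)$ with $t\neq0$ would be an
extremal weight, which is a contradiction.

It follows that $e_6$ acts trivially on $E$. So $E$ consists of $so(10)$
singlets with $g=-4$, annihilated by the positive modes of $N$ and $J$. By
(\ref{sug}) their level is $h=-g^2/8-g=2$. Comparing with (\ref{low}) we
conclude that
\begin{equation}\label{vanish}
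H^n(X,\cD)=0\qquad\text{unless}\qquad n=0,3,7,10 .
\end{equation}
Degrees above ten are excluded by $\dim Y=10$. All four listed groups are
nonzero, by (\ref{low}) and by the level zero groups $H^0(\cO)$ and
$H^{10}(\cO(-8))$. The group $H^3$ begins with a single state, at $h=2$ and
$g=-4$.

Eq.~(\ref{vanish}) has an important consequence. The inclusion
$\cW_3\subset\cW_6$ induces an isomorphism on the cohomology of $\delta$. Since
the \v Cech degree is bounded, after tensoring with the matter states it also
induces an isomorphism for $\hQ$. The same is true for $\delta+Q'$, with any
other nilpotent charge $Q'$ made of global operators. Now the zero mode $\cB_0$
acts on cochains by the cup product, and $\delta\cB^{(3)}=0$. It therefore maps
$\cW_3\otimes F_k$ into $\cW_6\otimes F_k$, with
\begin{equation}\label{L0}
\{\hQ,\cB_0\}=L_0 .
\end{equation}
If $\phi\in\cH_k$ is closed, $L_0\phi$ is exact in $\cW_6\otimes F_k$, and hence
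in $\cH_k$. Thus $L_0$ vanishes on the cohomology, although $\cB_0$ does not
preserve $\cH_k$.

\section{The light--cone limit of the BRST charge}

Since $k\neq0$, we can choose the null directions so that $k^+\neq0$. It is
convenient to keep $k^+$ and $k^\perp$ fixed and to regard $k^-$ as a polynomial
variable. We call the resulting complex $\cH$. The complex $\cH_k$ is recovered
by giving $k^-$ a numerical value. From now on all fields are periodic fields on
the cylinder. Their operator products are unchanged, the zero mode of a total
derivative vanishes, and the zero mode of an oscillator stress tensor is the
level up to a constant.

As in the no--ghost theorem for the bosonic string \cite{KO}, let us introduce
an auxiliary degree $r$ (for similar decompositions of $Q$ see \cite{Bcoh,BJ}).
In the ghost sector $r$ is the $J_v$ charge. For the matter fields we set
\begin{equation}
r(\theta_i)=1,\qquad r(p_i)=-1,\qquad r(\alpha^-_n)=-2,\qquad
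r(\alpha^+_{n\neq0})=2 ,
\end{equation}
where $\alpha_0^-=k^-$ is included. The fields $\theta_a,p_a,\p x^\perp$ and the
number $k^+$ have $r=0$.

To bound the degree of an operator, assign the scaling weight $s=1$ to $\lambda$
and $\theta$, $s=-1$ to their momenta, and $s=-2$ to $\p x$. Let $w$ be the
boost weight, which is $\half$ for $v$, $-\half$ for $u$ and $\pm1$ for
$\p x^\pm$. Then $r=\half s+w$ for all modes except $\alpha^\perp_n$ and
$\alpha^+_{n\neq0}$, for which $r$ is larger. A boost invariant monomial
therefore has only components with $r\geq\half s$. The terms of $Q$ have $s=0$
or $4$. By (\ref{chain}) and (\ref{B}), those of $\cB$ are boost invariant and
have $s\geq-4$. Reordering either preserves $s$ or raises it by four. Hence
\begin{equation}
Q=Q'+(r>0),\qquad \cB_0=\cB_0'+(r>-2),
\end{equation}
where $Q'$ has $r=0$ and $\cB_0'$ has $r=-2$.

After a boost which fixes the value of $k^+$, and which preserves the patches,
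\begin{equation}\label{Qp}
Q'=\oint\left(u\cdot\psi+v\cdot D\right),\qquad
\psi_a=p_a+\half\theta_a,\qquad D_i=p_i+\half\beta\theta_i .
\end{equation}
Here $\beta$ is a constant multiple of $\p x^-$. We introduce its conjugate
field $y$, whose nonzero modes are proportional to the oscillators of $x^+$ and
whose zero mode is $-\p/\p\beta_0$. Then
\begin{equation}
\beta(z)y(0)\sim\frac1z,\qquad \psi_a(z)\psi_b(0)\sim\frac{\delta_{ab}}z .
\end{equation}
In what follows $\theta$ and $p$ stand for $\theta_i$ and $p_i$.

The fields $x^\perp$ and $\chi_a=i(p_a-\half\theta_a)$ (anti)commute with $Q'$
and generate $F^\perp$. Therefore
\begin{equation}
\cH=\cL\otimes F^\perp,\qquad \cL=\cW_3\otimes F^\parallel ,
\end{equation}
where $F^\parallel$ is the Fock space of $\psi,\theta,p,\beta,y$. The charge
$\hQ'=\delta+Q'$ acts only on the longitudinal complex $\cL$.

The part of (\ref{L0}) with $r=-2$ reads
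\begin{equation}
\{\hQ',\cB'_0\}=-k^+k^- .
\end{equation}
By the argument given after (\ref{L0}), the mode $\beta_0\propto k^-$ acts as
zero on $H(\cL,\hQ')$.

\section{The current algebra of the longitudinal sector}

Let us consider the $Q'$--closed local operators made of $V$ and the free fields
$\psi,\theta,p,\beta,y$. Their modes act on $H(\cL,\hQ')$. Let $\cI$ be the set
of those operators whose modes all act as zero. It contains the $Q'$--exact
operators. It is also an ideal, because the modes of $A_{(n)}B$ are sums of
products of modes of $A$ and $B$, and these sums are finite on each state. We
shall show that the stress tensor
\begin{equation}
T^\parallel=T_\lambda+T_\psi+\p\theta\cdot p+\beta\p y,\qquad
T_\psi=\half\p\psi\cdot\psi,
\end{equation}
belongs to $\cI$ up to a total derivative.

The first step resembles the Kazama--Suzuki construction \cite{KS}. Put
$\Sigma_{ab}=\psi_a\psi_b$, $M=N+\Sigma$ and $A=\bar u\cdot\psi$. Let $\Theta$
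be the variation of $A$ under $\oint u\cdot\psi$. From (\ref{uu}),
\begin{equation}
\Theta\equiv u\cdot\bar u-2\langle N,\Sigma\rangle-6T_\psi .
\end{equation}
Using $\langle\Sigma,\Sigma\rangle=14T_\psi$ and (\ref{Tl}), we find
\begin{equation}\label{coset}
8(T_\lambda+T_\psi)\equiv\langle M,M\rangle-J_v^2+\Theta .
\end{equation}
The omitted term is the derivative of a combination of $H$ and $J_v$.

We now write $M$ in the triality frame of $v$, so that
$M_{ij(0)}v_l=\delta_{jl}v_i-\delta_{il}v_j$, and define $C_i=v_{i(0)}A$. The
product $v_i(z)A(0)$ has no double pole. The product $v_i(z)C_j(0)$ is regular,
since $e_6$ has no element of $J_v$ charge two. Applying $\bar u_{a(0)}$ to
$v\cdot v=0$ gives $v\cdot C=0$. The BRST variations are
\begin{gather}
Q'\theta_i=v_i,\qquad Q'p_i=\half\beta v_i,\qquad Q'y=\half v\cdot\theta,
\qquad Q'\beta=0,\nonumber\\
Q'M_{ij}=v_jD_i-v_iD_j,\qquad Q'J_v=-v\cdot D,\qquad
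Q'A=\Theta+D\cdot C,\nonumber\\
Q'C_i=v_{i(0)}\Theta=2M_{ij}v_j-2J_vv_i+\text{const}\cdot\p v_i ,
\label{var}
\end{gather}
where the last equality follows by applying $v_{i(0)}$ to (\ref{coset}).

Consider the currents $\beta$ and
\begin{align}
q_i&=p_i-\half\beta\theta_i,\nonumber\\
\cM_{ij}&=M_{ij}+\theta_ip_j-\theta_jp_i,\nonumber\\
R&=J_v+\theta\cdot p+2y\beta,\nonumber\\
S_i&=2yq_i-\theta_i\tp+M_{ij}\theta_j-J_v\theta_i-\half C_i+e_1\p\theta_i,
\nonumber\\
K&=4y(J_v+\theta\cdot p+y\beta)+M_{ij}\theta_i\theta_j+C\cdot\theta
+e_2\,\theta\cdot\p\theta+e_3\,\p y ,\label{currents}
\end{align}
in which the free fields are Wick ordered. They are modelled on the Wakimoto
realization \cite{Wakimoto} of $osp(8|2)$ at level zero, but we shall not need
their full algebra.

All of them are $Q'$--closed for suitable constants $e_1,e_2,e_3$. For $q$,
$\cM$ and $R$ this is immediate from (\ref{var}). The variations of the first
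five terms of $S_i$ are, in order,
\begin{gather}
\vt q_i,\qquad -v_i\tp+\theta_i(v\cdot q),\qquad
v_i\tp-\vt D_i+M_{ij}v_j,\nonumber\\
-\theta_i(v\cdot D)-J_vv_i,\qquad -M_{ij}v_j+J_vv_i ,
\end{gather}
up to multiples of $\p v_i$ which come from double contractions and reordering.
Their sum is $-\beta[\vt\theta_i+\theta_i\vt]=0$, and $e_1$ is chosen to cancel
the multiple of $\p v_i$. Similarly, using $v\cdot C=0$, the variations of the
first three terms of $K$ are
\begin{gather}
2\vt(J_v+\theta\cdot p),\qquad -2\vt\tp+2M_{ij}v_i\theta_j,\nonumber\\
-2M_{ij}v_i\theta_j-2J_v\vt ,
\end{gather}
up to multiples of $\p v\cdot\theta$ and $v\cdot\p\theta$. Again the sum
vanishes. The two leftover terms are cancelled by the choice of $e_2$ and $e_3$,
because $Q'(\theta\cdot\p\theta)=v\cdot\p\theta-\p v\cdot\theta$ and
$Q'\p y=\half(v\cdot\p\theta+\p v\cdot\theta)$ are linearly independent.

We know that $\beta_0$ acts as zero on the cohomology. Since
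$[R_n,\beta_0]=-2\beta_n$, we get $\beta\in\cI$. The simple poles
\begin{equation}
\beta_{(0)}S_i=2q_i,\qquad q_{j(0)}S_i=\cM_{ij}-\delta_{ij}R
\end{equation}
then show that $q$, $\cM$ and $R$ lie in $\cI$. Therefore so does
\begin{equation}\label{O}
O=\langle\cM,\cM\rangle-R^2-2S\cdot q+\beta K+Q'A .
\end{equation}

Let us expand this operator. Contractions between the two factors of each
product, and the terms with $e_1,e_2,e_3$, produce only total derivatives and
multiples of $\p\theta\cdot p$, $\beta\p y$ and $\beta\,\theta\cdot\p\theta$.
Apart from such terms,
\begin{align}
\langle\cM,\cM\rangle&=\langle M,M\rangle-2M_{ij}\theta_ip_j-\tp^2,\nonumber\\
-R^2&=-J_v^2-2J_v\tp-\tp^2-4y\beta(J_v+\theta\cdot p+y\beta),\nonumber\\
-2S\cdot q&=2\tp^2+2M_{ij}\theta_ip_j+2J_v\tp-\beta M_{ij}\theta_i\theta_j
+C\cdot q,\nonumber\\
\beta K&=4y\beta(J_v+\theta\cdot p+y\beta)+\beta M_{ij}\theta_i\theta_j
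+\beta\,C\cdot\theta,\nonumber\\
Q'A&=\Theta-C\cdot q-\beta\,C\cdot\theta .
\end{align}
The sum is the right hand side of (\ref{coset}). Hence
\begin{equation}
O\equiv8T^\parallel+Z,\qquad
Z=z_1\,\p\theta\cdot p+z_2\,\beta\p y+z_3\,\beta\,\theta\cdot\p\theta ,
\end{equation}
with some constants $z_1,z_2,z_3$. The operator $Z_{(0)}=O_{(0)}-8\p$ commutes
with $Q'$ and annihilates $v$. Applying $Q'$ to $Z_{(0)}\theta=z_1\p\theta$
gives $z_1=0$. Then $Z_{(0)}\vt=0$, so
$Z_{(0)}y=z_2\p y+z_3\,\theta\cdot\p\theta$ must be closed. This gives
$z_2=z_3=0$, and we arrive at
\begin{equation}
8T^\parallel\equiv O\in\cI .
\end{equation}
Taking the zero mode, we see that the level plus a fixed constant vanishes on
$H(\cL,\hQ')$. The longitudinal cohomology is thus concentrated at one level.

It remains to examine the level zero part $\cL_0$, which does not depend on
$k^\perp$. At level zero and for $k^\perp=k^-=0$ one has $Q=Q'$. Moreover
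$\cW_3$ may be replaced there by the polynomials in $\lambda$, because $H^3$
starts at level two. Let us divide the dimensions in iii) by the $16$ ground
states of $F^\perp$. We find that $\cL_0/\beta_0\cL_0$ has one class at $G=1$,
one at $G=2$, and no others. Multiplication by $\beta_0$ is injective on $\cL_0$
and zero on its cohomology, so the long exact sequence gives
\begin{equation}
\dim H^G(\cL_0/\beta_0\cL_0)=\dim H^G(\cL_0)+\dim H^{G+1}(\cL_0).
\end{equation}
The only solution is a single class at $G=2$. Since level zero carries
cohomology, no other level does. We have thus proved that
\begin{equation}\label{long}
H(\cL,\hQ')=\mathbb C,\qquad\text{at level zero and ghost number two.}
\end{equation}

\section{The spectrum and the Green--Schwarz BRST charge}

Let us now restore the terms of $Q$ with $r>0$. Fix the level $\ell$, and let
$\cH^{\geq r}$ be the subcomplex of states of degree at least $r$. These
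subcomplexes exhaust $\cH$. In any bounded range of ghost numbers, the
$\delta$--cohomology of $\cH$ is finitely generated over $\mathbb C[k^-]$, so
its degree $r$ is bounded above. For large $r$, therefore, $\cH^{\geq r}$ has no
$\delta$--cohomology, and hence no $\hQ$--cohomology, in that range.

On the quotients $\cH^{\geq r}/\cH^{\geq r+1}$ the charge $\hQ$ reduces to
$\hQ'$. By (\ref{long}) exactly one of these quotients has cohomology, equal to
$F^\perp_\ell$ at $G=2$. Lowering $r$ one step at a time, we obtain
\begin{equation}
H^2(\cH,\hQ)_\ell\cong F^\perp_\ell,\qquad
H^G(\cH,\hQ)=0\quad\text{for }G\neq2 .
\end{equation}

By (\ref{L0}), the variable $k^-$ acts on this cohomology as the number
$k^-_\ell$ which solves $\half k^2+\ell=0$. The complex $\cH_k$ with $k^-=t$ is
the cokernel of the injective map $k^--t$ on $\cH$. The long exact sequence
becomes
\begin{equation}
0\to H^1(\cH_k)_\ell\to F^\perp_\ell
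\xrightarrow{\ k^-_\ell-t\ }F^\perp_\ell\to H^2(\cH_k)_\ell\to0 ,
\end{equation}
and all the other groups vanish. The middle map is zero on the mass shell and
invertible off it. This proves (\ref{main}). For $k^\perp=0$ all the maps
commute with $so(8)$, so the representations agree as well as the dimensions.

Next we locate the reparametrization ghosts. Let $\cK$ be the product of $\cW_3$
with the Fock space of $\psi,\theta,p$, and let
\begin{equation}
\hQ_0=\delta+\oint(u\cdot\psi+v\cdot p)
\end{equation}
be the charge $\hQ'$ at $\beta=0$. Let $F_{bc}$ be the Fock space of a $(b,c)$
system, with ground states of ghost numbers one and two. On $\cL\otimes F_{bc}$
consider the two anticommuting differentials $\hQ'$ and $\oint c\beta$. At each
level the $(b,c)$ ghost number is bounded, so the total cohomology can be
computed in either order.

Taking $\hQ'$ first, we get $F_{bc}$ by (\ref{long}), with the ghost number
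shifted by two. No differential remains, because $\beta\in\cI$ and the class
(\ref{long}) has a single ghost number. Taking $\oint c\beta$ first, the modes
of $\beta,y,b,c$ cancel, except for the ground state of ghost number two. What
remains is $\cK$ with the charge $\hQ_0$. Therefore, preserving the level and
the ghost number,
\begin{equation}\label{bc}
H(\cK,\hQ_0)\cong F_{bc},\qquad
H(\cH_k,\hQ_0)\cong F_{GS}:=\mathrm{Fock}(x^m,\chi_a,b,c).
\end{equation}
So, at leading order in the light--cone expansion, the pure spinor ghosts and
the unphysical components of $\theta^\alpha,p_\alpha$ reduce exactly to a
$(b,c)$ system.

The space $F_{GS}$ is the state space of the Green--Schwarz string in the
semi--light--cone gauge. By the classical equivalence shown in \cite{MMOST}, it
is also that of the superembedding string in this gauge, once the auxiliary
fields are eliminated. Its BRST charge, written on the plane, is \cite{BM}
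\begin{equation}
Q_{GS}=\oint\left[c\left(-\half\p x^m\p x_m-\half\chi\cdot\p\chi
+\half\p^2\log\p x^+\right)+bc\,\p c\right].
\end{equation}
Grading the oscillators of $x^\pm$ by $r$ as before, the lowest term of $Q_{GS}$
is a nonzero multiple of $\sum_nc_{-n}\beta_n$, and
$\{Q_{GS},b_0\}=\half k^2+\ell$. The standard argument \cite{KO}, in the form
used at the beginning of this section, shows that the cohomology of $Q_{GS}$ is
also given by the right hand side of (\ref{main}).

At each level, each of the two complexes is the direct sum of its cohomology and
of BRST doublets. In $F_{GS}$ there are finitely many doublets. In $\cH_k$ there
are countably infinitely many at every ghost number, since $\delta$ has infinite
rank on $\cC^0$ at each level and charge. Matching the cohomologies and the
doublets, we get an invertible map $U$ which preserves the level and the ghost
number and satisfies
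\begin{equation}\label{sim}
U\,\hQ\,U^{-1}=Q_{GS}\oplus Q_{top},
\end{equation}
where $Q_{top}$ has no cohomology. This answers the question of \cite{MMOST} for
the conventional charge in the semi--light--cone gauge. The map involves all the
patches, and the topological sector lies on the pure spinor side.

For a closed string the complex is the tensor product of two chiral complexes
with the same momentum. By the K\"unneth formula, (\ref{main}) gives the level
matched light--cone spectrum of the type IIA or IIB string at ghost number
$(1,1)$. Further copies occur only at $(1,2)$, $(2,1)$ and $(2,2)$. The same
holds for the heterotic string, with the usual BRST complex on the bosonic side.

Finally, let us check that the higher cochains are really needed. The globally
defined states $V\otimes F_k$ form a subcomplex of $\cH_k$, and by
(\ref{vanish}) the $\delta$--cohomology of the quotient is
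$H^3(X,\cD)\otimes F_k$. This is zero for $\ell\leq1$. For $\ell=2$ it is the
singlet of (\ref{low}) times an arbitrary function of the sixteen zero modes of
$\theta^\alpha$, with $G=-1$. The long exact sequence and (\ref{main}) give
\begin{equation}
\dim H^0(V\otimes F_k,Q)_{\ell=2}=2^{16}
\end{equation}
for every $k\neq0$, on or off the mass shell. The globally defined operators
alone therefore have a whole scalar superfield of spurious classes at ghost
number zero. These classes are removed by the ``missing state'' of \cite{AABN}.

\section{Conclusion}

We have shown that the pure spinor BRST charge, acting on \v Cech cochains of
degree at most three, has exactly the cohomology of the conventional
Green--Schwarz BRST charge for all nonzero momenta. Along the way we have
determined the degrees in which the pure spinor $\beta\gamma$ system has
cohomology, and we have recovered the reparametrization ghosts inside the pure
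spinor complex. The antighost, whose first term arises in \cite{MMOST} from
worldsheet supersymmetry, is what makes the longitudinal modes decouple. Since
(\ref{main}) fixes the number of states, it also implies that the Fock space
generated by the spectrum generating operators of \cite{DDF} exhausts the
cohomology at ghost number one.

The results concern the free string in flat space, and some questions remain.
The map $U$ in (\ref{sim}) has only been shown to exist, and we have no local
expression for it. We have not quantized the $n=2$ superembedding action with
the ghosts for all its fermionic symmetries retained, nor constructed such an
action for the type II strings. Also, the cohomology of the subcomplex
$V\otimes F_k$ agrees with (\ref{main}) at ghost numbers one and two for
$\ell\leq2$, but we have not determined it at higher levels.

It would also be interesting to apply (\ref{vanish}) to loop amplitudes. A
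product of two antighosts has \v Cech degree at most six and so stays below the
group $H^7$, while a product of three may reach it. The structure of this group
as a module of affine $e_6$ should therefore be relevant to the regularization
of multiloop amplitudes proposed in \cite{BN}.

\end{document}
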